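\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\snd}{\operatorname{snd}}

\title[Forbidden subset sums]{Forbidden subset sums:\\ exact values and almost periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
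\subjclass[2020]{Primary 11B13; Secondary 11B30, 11P70, 11D07}

\begin{document}

\begin{abstract}
Let $F(M,n)$ be the largest size of a subset of $\{1,\dots,M\}$ with no subset sum equal to $n$. We determine $F(M,n)$ exactly for all large $M$ and all $n\ge CM$, where $C$ is an absolute constant. Conlon, Fox and Pham had done so for $CM\log M\le n\le M^2/(12\log^2M)$. If $q$ is the least non-divisor of $n$ and $n\ge qM$, then the Alon--Freiman set or an initial segment is extremal. For $CM\le n<qM$ other extremal sets appear, and the answer can have a second term of order $\sqrt M$. For every $c>0$ we also prove that $F(\lfloor cn\rfloor,n)/n$ is asymptotically a continuous function of $n$ in the profinite topology. Thus the irregularity that Erd\H{o}s and Graham asked about comes entirely from divisibility of $n$ by small prime powers. As a corollary of the exact results we prove a conjecture of Matijasevick on odd $n$.
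\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
We write $[a,b]$ for the set of integers $x$ with $a\le x\le b$, and $\Sigma(A)$ for the set of sums of nonempty subsets of $A$. A set $A$ \emph{avoids} $n$ when $n\notin\Sigma(A)$. Let
\[
F(M,n)=\max\{|A|:A\subseteq[1,M],\ A\text{ avoids }n\},\qquad f_c(n)=F(\floor{cn},n).
\]
Erd\H{o}s and Graham~\cite{EG} asked for the size of $f_c(n)$, and whether its dependence on $n$ is irregular; this is Problem~\#361 in~\cite{Bl}. Alon~\cite{Al} began the study of $F(M,n)$ for general $n$. The cases $n\le M$ and $n>\binom{M+1}2$ are elementary.

Three parameters recur. We let $q=\snd(n)$ be the least positive integer not dividing $n$, we let $h=\floor{n/M}$, and we let $\kappa(n)$ be the largest $k$ with $\binom{k+1}2<n$. The segment $[1,\kappa(n)]$ avoids $n$. So do the multiples of $q$, and Alon and Freiman~\cite{AF} noticed that $q-2$ further elements can be added to them.

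\subsection{Results}
Once $n\ge qM$, one of these two examples is optimal.

\begin{theorem}\label{thm:A}
If $M$ is sufficiently large and $qM\le n\le\binom{M+1}2$, then
\[
F(M,n)=\max\bigl\{\floor{M/q}+q-2,\ \kappa(n)\bigr\}.
\]
\end{theorem}

For $n<qM$ two kinds of sets compete. The first kind lives essentially in two residue classes. Given $d\nmid n$ and $\rho$ coprime to $d$, let $t\in[1,d-1]$ satisfy $t\rho\equiv n\pmod d$, and put
\[
N(d,\rho)=\#\Bigl\{x\le M:\ x\equiv\rho\ (\mathrm{mod}\ d),\ x>\frac nt+\frac{d(t-1)}2\Bigr\},\qquad
R(d,\rho)=\Bigl\lfloor\frac Md\Bigr\rfloor+d-2+N(d,\rho).
\]
The second kind is a progression near $M$ together with some very small numbers. Let $P(e,k,s)$ be the set of integers $x\le M$ with
\begin{equation}\label{eq:P}
\frac n{k+e}-\frac{e(k+e-1)}2<x<\frac nk+\frac{e(k-1)}2-\frac{es(s+1)}{2k},
\end{equation}
and put
\[
J(e,k)=\max_{0\le s\le\sqrt M}\Bigl(s+\#\{x\in P(e,k,s):x\equiv1\ (\mathrm{mod}\ e)\}\Bigr).
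\]

\begin{theorem}\label{thm:B}
There is an absolute constant $C$ such that, if $CM\le n<qM$ and $M$ is sufficiently large, then $F(M,n)$ is the largest of the following numbers:
\begin{itemize}
\item $J(1,h)$ and $J(1,h+1)$;
\item $J(2,h)$, if $h$ is even;
\item $R(d,\rho)$, where $d\le2h$, $d\nmid n$ and $\gcd(\rho,d)=1$.
\end{itemize}
\end{theorem}

Together the two theorems give $F(M,n)$ for all $n\ge\min\{C,q\}M$. To read off the order of magnitude, put
\begin{equation}\label{eq:alpha}
\alpha_h=M-\frac n{h+1},\qquad \alpha_i=\frac n{i(i+1)}\quad(i>h).
\end{equation}
Up to $O(\sqrt M)$, the three values of $J$ are $\alpha_h$, $\alpha_{h+1}$ and $(\alpha_h+\alpha_{h+1})/2$. The last one never wins to first order. It is nevertheless sometimes the strict maximum (Remark~\ref{rem:odd}).

We do not obtain a formula when $M<n<\min\{C,q\}M$, except in the cases of Corollary~\ref{cor:odd} and Remark~\ref{rem:theta}. For small ratios $n/M$ still other sets take over (Section~\ref{sec:open}). The second question of Erd\H{o}s and Graham, however, can be answered for all $c$ at once.

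\begin{theorem}[Almost periodicity]\label{thm:C}
For every $\eps>0$ there are $Q$ and $n_0$ such that
\[
\Bigl|\frac{f_c(n)}n-\frac{f_c(n')}{n'}\Bigr|\le\eps
\]
for all $c>0$ and all $n,n'\ge n_0$ with $\gcd(n,Q)=\gcd(n',Q)$.
\end{theorem}

It follows that there is a continuous function $\Phi$ on $[0,1]\times\widehat{\Z}$ with $f_c(n)=(\Phi(c,n)+o(1))n$. In particular, $f_c(n)/n$ converges along every sequence $n\to\infty$ in which each $p$-adic valuation is eventually constant or tends to infinity.

The next two corollaries settle Conjecture~9.4 and the convergence question in Problem~9.1 of~\cite{Ma}.

\begin{corollary}\label{cor:odd}
If $0<c\le1$, then $f_c(n)=\floor{\floor{cn}/2}$ for all sufficiently large odd $n$.
\end{corollary}

\begin{corollary}\label{cor:snd}
There are $c\in(0,1)$ and a prime power $q$ such that $f_c(n)/n$ does not converge along the integers $n$ with $\snd(n)=q$.
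\end{corollary}

\subsection{Relation to previous work}
Alon~\cite{Al} conjectured that $F(M,n)\sim M/q$ in a polynomial range of $n$. Lipkin~\cite{Li} proved this in part, and Tran, Vu and Wood~\cite{TVW} in full. The equality $F(M,n)=\floor{M/q}+q-2$ was proved by Alon and Freiman~\cite{AF} for $M^{5/3+o(1)}\le n<M^2/(20\log^2M)$, and by Conlon, Fox and Pham~\cite{CFP} for $CM\log M\le n\le M^2/(12\log^2M)$. The latter authors also found an asymptotic formula for larger $n$, and showed that the equality can fail for $n<(M\log M)/8$. In the linear range, Matijasevick~\cite{Ma} proved that $f_c(n)/n$ diverges for $0<c<1$, and found its limit along $\snd(n)=q$ when $2^{q-2}\min\{c,1-c\}\le1$.

We borrow several ideas. The passage from distinct to repeated summands is Alon's, in the form given in~\cite[Lemma~2.2]{Ma}. Applying Kneser's theorem modulo an element of the set goes back to work of Dixmier~\cite{Di} and Lev~\cite{Le97,Le09} on the Frobenius problem. Lemma~\ref{lem:apery}(b) extends Dixmier's inequality to arbitrary cut-off points, which lets us use a small modulus. The use of a homogeneous progression and $q-1$ extra elements in Section~\ref{sec:A} follows~\cite{CFP}. Residue classes cut off at a threshold occur in a colouring in~\cite{CFP}, and one set of the type counted by $J(1,h)$ occurs in the computations of~\cite{Ma}. Theorem~\ref{thm:C} is a transference result in the spirit of Croot~\cite{Cr}, proved with the regularity lemma as used by Eberhard, Green and Manners~\cite{EGM}.

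\subsection{Organization}
Section~\ref{sec:pre} contains the tools, and Section~\ref{sec:inv} an inverse theorem for the range $CM\le n<qM$. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}. Section~\ref{sec:open} describes what is left open.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The sum of the elements of $X$ is $\sigma(X)$. The set of sums of $r$ elements of $X$ is $rX$, and the set of sums of $r$ distinct elements is $r^\wedge X$. A \emph{monoid} is a subset of $\Z_{\ge0}$ that contains $0$ and is closed under addition, and $\gen G$ is the monoid generated by $G$. Throughout, $M$ is large and
\[
\lambda=\log M,\qquad\delta=\lambda^{-10}.
\]
Since $n\ge2^{q-2}$ \cite[Lemma~2.1]{Ma}, we have $q\le3\lambda$ whenever $n\le M^2$ or $n<qM$.

\begin{lemma}\label{lem:res}
Suppose that $d\nmid n$ but every proper divisor of $d$ divides $n$. Then any $d-1$ integers not divisible by $d$ have a subset whose sum is congruent to $n$ modulo $d$.
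\end{lemma}

\begin{proof}
Add the integers one at a time, keeping track of the subset sums modulo $d$, including the empty sum. If this set grows at every step, it ends as $\Z/d\Z$. Otherwise it contains a nonzero subgroup, and every nonzero subgroup contains $n$.
\end{proof}

\begin{theorem}[Savchev--Chen~\cite{SC}, Yuan~\cite{Yu}]\label{thm:SC}
A sequence in $\Z/d\Z$ of length $k>d/2$ with no nonempty zero-sum subsequence has the form $n_1\rho,\dots,n_k\rho$, where $\rho$ is a unit and the $n_i$ are positive integers with $\sum n_i<d$.
\end{theorem}

\subsection{Good cores}
The \emph{core} $G(A)$ of $A\subseteq[1,M]$ consists of those $g\in A$ with $g>\delta M$ that are the middle term of at least $\ceil{\lambda^{20}}$ nontrivial three-term progressions in $A$. If $W\subseteq A$, then $G(W)\subseteq G(A)$.

\begin{lemma}\label{lem:core}
We have $|A\setminus G(A)|\le2\delta M$ and $\gen{G(A)}\cap[1,\lambda^{10}M]\subseteq\Sigma(A)$.
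\end{lemma}

\begin{proof}
Let $m=\ceil{\lambda^{20}}$, and let $r_3(M)$ be the largest size of a progression-free subset of $[1,M]$. By~\cite[Lemma~2.2]{Ma}, at most $2\sqrt{2m}\,r_3(M)$ elements of $A$ are the middle term of fewer than $m$ progressions, and any sum of at most $m$ of the other elements, with repetitions allowed, lies in $\Sigma(A)$. Kelley and Meka~\cite{KM} proved $r_3(M)\le M\exp(-\lambda^\beta)$ for some $\beta>0$, which gives the first claim. A sum of elements of $G(A)$ that is at most $\lambda^{10}M$ has at most $m$ terms, which gives the second.
\end{proof}

\subsection{Monoids that omit $n$}
We use Kneser's theorem~\cite{Kn} in this form: if $B_1,\dots,B_p$ are nonempty subsets of a finite abelian group and $\Gamma$ is the stabilizer of their sum, then $|B_1+\dots+B_p|\ge\sum_i|B_i+\Gamma|-(p-1)|\Gamma|$.

For a monoid $S$ and a positive $x\in S$, write $V_x(t)=|S\cap(t-x,t]|$.

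\begin{lemma}\label{lem:apery}
Let $S$ be a monoid with $n\notin S$, let $x\in S$ be positive, and let $s,t\ge0$ and $p\ge1$ be integers.
\begin{enumerate}
\item[(a)] If $pt\le n$, there is a divisor $d$ of $x$ with $d\nmid n$ such that the number $\nu$ of classes modulo $d$ met by $S\cap[0,t]$ satisfies $p(\nu-1)\le d-2$.
\item[(b)] Suppose that $\gcd(S\cap[1,x])$ divides $n$. If $s+t<n+x$, then
\[
V_x(s+t)\ge V_x(s)+V_x(t)-1.
\]
Consequently $V_x(t)\le x/p+1$ whenever $pt<n+x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B(t)$ be the image of $S\cap[0,t]$ in $\Z/x\Z$. As $S+x\subseteq S$, we have $|B(t)|=V_x(t)$, and $n\notin B(t)$ for $t<n+x$. Also $0\in B(t)$ and $B(s)+B(t)\subseteq B(s+t)$.

(a) Let $\Gamma=d\Z/x\Z$ be the stabilizer of $pB(t)$. This sumset contains $\Gamma$ and omits $n$. Hence $d\nmid n$, and the sumset consists of at most $d-1$ cosets. By Kneser's theorem it consists of at least $p(\nu-1)+1$ cosets.

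(b) Let $X=B(s)+B(t)$, with stabilizer $\Gamma=d\Z/x\Z$. Put $\eta_s=|B(s)+\Gamma|-|B(s)|$, and define $\eta_t$ likewise. Kneser's theorem gives
\begin{equation}\label{eq:kn}
|X|\ge V_x(s)+V_x(t)+\eta_s+\eta_t-|\Gamma|.
\end{equation}
The set $X$ contains $0$ but not $n$, so it is not invariant under the subgroup generated by $S\cap[1,x]$. Hence there are $z\in S\cap[1,x]$, $\alpha\in B(s)$ and $\beta\in B(t)$ such that the coset $\alpha+\beta+z+\Gamma$ is disjoint from $X$.

The window $(s-x,s]$ contains $|\Gamma|$ integers congruent to $\alpha$ modulo $d$. At least one of them lies in $S$, and at most $\eta_s$ do not. So $S$ contains one of them, $a$, with $a\le s-x+(\eta_s+1)d$. In the same way, at least $|\Gamma|-\eta_t-\eta_s-1$ elements $b\in S\cap(t-x,t]$ satisfy $b\equiv\beta\pmod d$ and $b\le t-(\eta_s+1)d$. The sums $a+b+z$ belong to $S\cap[0,s+t]$, are distinct modulo $x$, and lie outside $X$. Adding their number to \eqref{eq:kn} proves the inequality. Iterating it gives $p(V_x(t)-1)<V_x(pt)\le x$.
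\end{proof}

The following consequence is essentially Dixmier's theorem~\cite{Di}.

\begin{corollary}\label{cor:dix}
Let $G\subseteq[1,M]$ with $|G|\ge2$ and $d=\gcd(G)$. If $d\mid n$ and $n\notin\gen G$, then
\[
|G|\le\frac M{h+1}+1\qquad\text{and}\qquad n<\frac{M^2}{d(|G|-1)}.
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:apery}(b) with $S=\gen G$, $t=x=\max G$ and $p=\floor{n/x}+1$. Here $pt<n+x$ because $x\nmid n$. We get $|G|-1\le x/p$, which is at most $M/(h+1)$ and less than $x^2/n$. For the second claim use this last bound with $G/d$ and $n/d$.
\end{proof}

We also need a simplified form of~\cite[Theorem~1]{Le97}; see the reformulation in~\cite{Le09}.

\begin{theorem}[Lev]\label{thm:lev}
Let $B\subseteq[0,\ell]$ with $0,\ell\in B$, $\gcd(B)=1$ and $|B|\ge3$. Put $j=\floor{(\ell-1)/(|B|-2)}$. Then $[j\ell,(r-j)\ell]\subseteq rB$ for every $r\ge2j$.
\end{theorem}

\subsection{Distinct summands from a nearly full interval}

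\begin{lemma}\label{lem:full}
Let $\ell\ge100$, and let $Y\subseteq[1,\ell]$ omit $H\le\ell/100$ elements of $[1,\ell]$. Then $[2H+1,\,0.3\ell^2]\subseteq\Sigma(Y)$.
\end{lemma}

\begin{proof}
Let $\ell'=\floor{0.6\ell}$. For $2H+1\le y\le2\ell'-2H-1$, the interval $[1,\ell']$ contains at least $H+1$ disjoint sets of size one or two with sum $y$. One of them lies in $Y$. So $\Sigma(Y\cap[1,\ell'])$ contains a block of at least $\ell$ consecutive integers starting at $2H+1$. Adjoining an element $z\le\ell$ lengthens such a block by $z$. The elements of $Y$ above $\ell'$ have sum at least $(\ell^2-\ell'^2)/2-H\ell\ge0.3\ell^2$.
\end{proof}

\begin{lemma}\label{lem:bulk}
Let $Y\subseteq[v,v+\ell]$ omit at most $\ell/100$ elements of this interval, and let $2\le r\le\ell/100$. Let $R_-$ and $R_+$ be the sums of the $r-2$ smallest and the $r-2$ largest elements of $Y$. Then
\[
[R_-+2v+\ell/10,\ R_++2v+19\ell/10]\subseteq r^\wedge Y.
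\]
\end{lemma}

\begin{proof}
We may assume $v=0$. By exchanging one element at a time, we can pass from $R_-$ to $R_+$ through sums of $r-2$ distinct elements, in steps of size at most $\ell$. So any $y$ in the stated range is such a sum plus some $T\in[\ell/10,19\ell/10]$. At least $\ell/20$ disjoint pairs in $[0,\ell]$ have sum $T$, and at most $\ell/50$ of them contain an omitted or used element.
\end{proof}

The next lemma provides the exact counts. It says that a set which misses a small value of $r^\wedge X$ cannot begin more densely than the best interval.

\begin{lemma}\label{lem:end}
Let $K\ge1$, let $r$ be sufficiently large in terms of $K$, and let $\ell\ge r^2$. Let $X$ be a finite set of integers, all at least $-K\ell$, that contains all but $K\ell/r$ elements of $[0,\ell]$. Suppose that $z$ is an integer with $|z|\le K\ell$ and $z\notin r^\wedge X$. Let $a$ be the least integer with $a>z/r-(r-1)/2$. Then
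\[
|X\cap(-\infty,y]|\le y-a+1\qquad\text{for every } y\in[\ell/3,\ell].
\]
\end{lemma}

\begin{proof}
Implied constants may depend on $K$. Note that $a=O(\ell/r)$. Write $X=\{x_1<x_2<\cdots\}$, and suppose that the bound fails for some $y$. Then
\begin{equation}\label{eq:dom}
x_i\le a-2+i\qquad(1\le i\le y-a+2).
\end{equation}
Put $j=\floor{r/2}$ and $T=z-(x_1+\dots+x_{r-2})$.

\emph{Step 1 (the negative elements).} By Lemma~\ref{lem:bulk}, for $r-j\le r'\le r$ every integer in $I=[(K+2)\ell,r\ell/4]$ is a sum of $r'$ distinct elements of $X\cap[0,\ell]$. Hence $z-(x_1+\dots+x_i)\notin I$ whenever $i\le j$ and $x_i<0$. These numbers start below $I$ and increase in steps of at most $K\ell$, so they stay below $I$. Thus the negative elements among $x_1,\dots,x_j$ have total size $O(\ell)$. With \eqref{eq:dom}, this gives $x_i=O(\ell/r)$ for $j\le i\le r$, and $T=O(\ell)$.

\emph{Step 2 (large $T$).} Suppose that $T\ge\ell/5$. The set $Y=X\cap[x_{j+1},\ell]$ omits $O(\ell/r)$ elements of its interval. Apply Lemma~\ref{lem:bulk} to $Y$ with $r-j$ summands. Here $R_-=x_{j+1}+\dots+x_{r-2}=O(\ell)$ and $R_+\ge r\ell/4$, so $R_-+T\in(r-j)^\wedge Y$. Adding $x_1,\dots,x_j$ gives $z\in r^\wedge X$, a contradiction.

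\emph{Step 3 (small $T$).} Suppose that $T<\ell/5$. Put $v=x_{r-1}$ and $b=a+r-3$, so that $v\le b$. By the minimality of $a$ we have $z\ge\sum_{i\le r}(a-2+i)$, so \eqref{eq:dom} gives $T\ge2b+1$. Since $T-v\le y$, the interval $[v,T-v]$ contains $x_i$ for $r-1\le i\le T-v-a+2$, again by \eqref{eq:dom}. It therefore has at most $b-v$ elements outside $X$. It also contains $\floor{(T-2v+1)/2}\ge b-v+1$ disjoint pairs with sum $T$. One of these pairs lies in $X$, and together with $x_1,\dots,x_{r-2}$ it represents $z$. This is again a contradiction.
\end{proof}

\section{The inverse theorem}\label{sec:inv}

In this section and in Section~\ref{sec:B} we assume $CM\le n<qM$, where $C$ is large. Then $C-1<h<q\le3\lambda$, and \emph{every non-divisor of $n$ exceeds $h$}. We put $u=M/h$. Implied constants do not depend on $C$, and $o(1)$ tends to $0$ as $C\to\infty$. Any fixed power of $\lambda$ is negligible compared with $M/h^3$.

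\begin{theorem}[Inverse theorem]\label{thm:inv}
Let $G\subseteq[\delta M,M]$ satisfy $n\notin\gen G$ and $|G|\ge M/(h+4)$. Then one of the following holds.
\begin{enumerate}
\item[(i)] For some $d\nmid n$ with $d\le1.2h$, the set $G$ contains all but at most $M/(200d)$ of the multiples of $d$ in $[1,M]$.
\item[(ii)] $G\subseteq[(1-5/h)M,M]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S=\gen G$ and $S(t)=|S\cap[1,t]|$. Note that $|G|\ge(1-o(1))u$. Let $\tau$ be the least positive element of $S$ such that $\gcd(S\cap[1,\tau])$ divides $n$, or $\tau=\infty$ if there is none. Since $\min G\nmid n$, we have $\tau>\min G$. Let $d=\gcd(S\cap[1,\tau-1])$. Then $d\nmid n$, so $d>h$.

If $\tau>M$, then $G$ consists of multiples of $d$. Hence $d\le h+4$, and $G$ omits at most $M/d-M/(h+4)\le4M/(hd)$ of them, so (i) holds. Assume from now on that $\tau\le M$.

\emph{Step 1 ($\tau$ is large).} Lemma~\ref{lem:apery}(b), with $p=\floor{n/t}$, gives $V_\tau(t)\le\tau t/(n-M)+1$ for $1\le t\le M$. Summing over $t=M,M-\tau,\dots$, we get
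\[
|G|\le\frac\tau{n-M}\sum_{i\ge0}\max\{M-i\tau,0\}+O(1/\delta)\le\frac{(M+\tau/2)^2}{2(n-M)}+O(1/\delta).
\]
For $\tau\le M/2$ this is at most $(25/32+o(1))u$, which is too small. So $\tau>M/2$. The same lemma with $t=M$ and $p=h$ gives
\begin{equation}\label{eq:two}
|G|\le\tau/h+1+S(M-\tau),\qquad\text{where } M-\tau<\tau.
\end{equation}

\emph{Step 2 (many elements below $\tau$).} Suppose that $S(\tau-1)\ge u/100$. Then $d\le100h$. By Corollary~\ref{cor:dix}, applied to $S\cap[1,\tau-1]$, all multiples of $d$ from $200M$ onwards lie in $S$. So the monoid $S'=S+\gen d$ omits $n'=n-d\ceil{200M/d}$.

Apply Lemma~\ref{lem:apery}(a) to $S'$ and $n'$, with $x=d$, $t=M$ and $p=h-201$. We obtain $d'\mid d$ with $d'\nmid n$ such that $S\cap[0,M]$ meets $\nu\le1+d'/(h-201)$ classes modulo $d'$. As $d'>h$, we have $\nu/d'\le3/h$, and so
\begin{equation}\label{eq:three}
|G|\le\tau/d+3(M-\tau)/h+O(1).
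\end{equation}
If $d>1.2h$, then \eqref{eq:two} and $S(M-\tau)\le(M-\tau)/d$ force $M-\tau=o(M)$. But then \eqref{eq:three} gives $|G|\le(5/6+o(1))u$. Hence $d\le1.2h$, so $d'=d$ and $\nu\le2$.

Thus $G$ lies in the classes of $0$ and $\tau$ modulo $d$, and the second class has no element below $\tau$. Since $\gcd(\tau,d)\mid n$, some $t\in[1,d-1]$ has $t\tau\equiv n\pmod d$. As $n'\notin S'$, we have $t\tau>n'$. So $\tau\ge(\theta-o(1))M$, where $\theta=h/d$. If $G$ omits $H$ multiples of $d$, then
\[
|G|\le\frac Md-H+\frac{M-\tau}d+1\le\bigl(\theta(2-\theta)+o(1)\bigr)u-H.
\]
Since $\theta(2-\theta)\le1$, we get $H=o(u)$, and (i) holds.

\emph{Step 3 (few elements below $\tau$).} Suppose that $S(\tau-1)<u/100$. By \eqref{eq:two}, $\tau\ge0.98M$. The set $X=G\cap[\tau,M]$ has at least $0.98u$ elements. Let $m=\min G$. If $m>M/2$ put $x=m$, and otherwise let $x$ be a multiple of $m$ in $(M/4,M/2]$.

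Lemma~\ref{lem:apery}(a), with $t=M$ and $p=h$, gives $d'\mid x$ with $d'\nmid n$ such that $S\cap[0,M]$ meets $\nu\le1+d'/h\le2d'/h$ classes modulo $d'$. If $d'\le M/50$, then $|X|\le\nu M/(25d')\le0.08u$, which is false. So $d'>M/50$, and
\[
V_x(M)\le\nu x/d'\le x/h+50.
\]
As $X\subseteq(M-x,M]$, this forces $x>M/2$. Hence $x=m$ and $G\subseteq(M-m,M]$. Now $M/(h+4)\le m/h+50$, which gives (ii).
\end{proof}

\section{The range $n\ge qM$: proof of Theorem~\ref{thm:A}}\label{sec:A}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The lower bound comes from $[1,\kappa(n)]$ and the Alon--Freiman set (see Proposition~\ref{prop:con}(a)). Suppose that $A\subseteq[1,M]$ avoids $n$ and is larger than both. Then
\[
|A|\ge\floor{M/q}+q-1\ge\frac Mq\ge\frac M{3\lambda},\qquad n\le\binom{|A|+1}2.
\]
Let $G=G(A)$ and $d=\gcd(G)$. By Lemma~\ref{lem:core}, $|G|\ge M/q-2\delta M>M/(q+1)+1$.

\emph{Case 1: $d\nmid n$.} Then $d\ge q$, and $|G|\le M/d$ forces $d=q$. Put $\ell=\floor{M/q}$. The set $A$ omits $H\le2\delta M$ multiples of $q$, and it has at least $q-1$ other elements. By Lemma~\ref{lem:res}, some set $Z$ of at most $q-1$ of the latter has $\sigma(Z)\equiv n\pmod q$. Put $y=(n-\sigma(Z))/q$. Then $y\ge M/q\ge2H+1$. Also $|A|\le\ell+2\delta M$, so $y\le n/2\le0.3\ell^2$. By Lemma~\ref{lem:full}, $qy$ is a sum of distinct multiples of $q$ from $A$. Hence $n\in\Sigma(A)$, a contradiction.

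\emph{Case 2: $d\mid n$ and $n\le\lambda^{10}M$.} Then $n\notin\gen G$ by Lemma~\ref{lem:core}. Since $h\ge q$, Corollary~\ref{cor:dix} gives $|G|\le M/(q+1)+1$, a contradiction.

\emph{Case 3: $d\mid n$ and $n>\lambda^{10}M$.} Choose $O(\lambda)$ elements of $G$ with greatest common divisor $d$, and for each of them choose $\ceil{\lambda^{20}}$ progressions in $A$ centred at it. Extend all these elements to a set $W\subseteq A$ of size $\ceil{M/\lambda^6}$. The core of $W$ has greatest common divisor $d$ and at least $|W|-2\delta M$ elements. Put $U=2\lambda^6M$. By Corollary~\ref{cor:dix} and Lemma~\ref{lem:core}, $\Sigma(W)$ contains every multiple of $d$ in $[U,U+M]$. Adjoining the elements of $G\setminus W$ one by one, we find that $\Sigma(A)$ contains every multiple of $d$ in $[U,\sigma(G\setminus W)]$.

At most $2M/\lambda^6$ elements of $A$ lie outside $G\setminus W$. So $|G\setminus W|\ge0.9|A|$ and $\sigma(G\setminus W)\ge0.9\,\sigma(A)$. If $d\ge2$, then $\sigma(G\setminus W)\ge|G\setminus W|^2\ge n$, and $n\in\Sigma(A)$.

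So $d=1$. Taking complements, $\Sigma(A)\supseteq[U,\sigma(A)-U]$. Therefore $y=\sigma(A)-n$ satisfies $0<y<U$ and $y\notin\Sigma(A)$. Write $A=\{a_1<a_2<\cdots\}$, put $\ell=\floor{|A|/2}$, and let $H=|[1,\ell]\setminus A|$. Then $a_i\ge i+H$ for $i>\ell$, so
\[
H\ell\le\sigma(A)-\binom{|A|+1}2\le y<U.
\]
It follows that $H\le\ell/100$ and $2H+1\le y\le0.3\ell^2$. Lemma~\ref{lem:full} gives $y\in\Sigma(A)$, the final contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Let $M=\floor{cn}$. The even numbers give the lower bound. For $c\le1/2$ apply Theorem~\ref{thm:A} with $q=2$. For $1/2<c<1$ put $D=n-M$. A set avoiding $n$ has at most $\floor{(D-1)/2}$ elements below $D$, by Theorem~\ref{thm:A}. The interval $[D,M]$ splits into $(M-D+1)/2$ pairs with sum $n$. Adding the two bounds gives $\floor{M/2}$. For $c=1$, pair $x$ with $n-x$.
\end{proof}

\section{Exact values for $CM\le n<qM$}\label{sec:B}

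\subsection{Upper bounds}
We treat the two alternatives of Theorem~\ref{thm:inv} in turn.

\begin{proposition}\label{prop:res}
Let $d\nmid n$ and $d\le1.2h$. Suppose that $A\subseteq[1,M]$ avoids $n$ and omits $H\le M/(200d)$ of the multiples of $d$ in $[1,M]$. Then $|A|\le R(d,\rho)$ for some unit $\rho$ modulo $d$.
\end{proposition}

\begin{proof}
All congruences are modulo $d$. The proper divisors of $d$ are less than $h$, so they divide $n$. Let $A'$ be the set of elements of $A$ not divisible by $d$. If the proposition fails, then
\begin{equation}\label{eq:big}
|A'|>H+d-2+N(d,\rho)\qquad\text{for every unit }\rho.
\end{equation}
Call $Z\subseteq A'$ \emph{critical} if $\sigma(Z)\equiv n$. By Lemma~\ref{lem:full}, a critical set satisfies
\begin{equation}\label{eq:crit}
\sigma(Z)\ge n-2Hd\ge n-M/50,\qquad\text{and }\sigma(Z)>n\text{ if }H=0.
\end{equation}
In particular, every critical set has at least $h$ elements, and $h>d/2$. We shall also use the bound $N(d,\rho)\ge(M-n/t)/d-d$.

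\emph{Step 1: there is a unit $\rho$ such that $A'$ has at least $t$ elements in the class $\rho$, where $t\in[1,d-1]$ and $t\rho\equiv n$.} Suppose first that some class $\rho$ contains $d$ elements of $A'$. Since $\gcd(\rho,d)\mid n$, fewer than $d/\gcd(\rho,d)$ of them form a critical set. So $\rho$ is a unit, and we are done.

Otherwise $|A'|<d^2$. By \eqref{eq:big} and Lemma~\ref{lem:res} there is a critical set; let $Z$ be a minimal one. It has no nonempty zero-sum subset modulo $d$. By Theorem~\ref{thm:SC} its residues are $n_i\rho$, with $\rho$ a unit and $\sum n_i=t$. If some $n_i>1$, then $|Z|\le t-1$, so $n\le(t-1)M+M/50$. Then $N(d,\rho)\ge0.9M/d^2-d>d^2$, contrary to \eqref{eq:big}. Hence all $n_i=1$, as required.

Fix this $\rho$, and note that $t\ge h$. Each element of $A'$ is congruent to $j\rho$ for a unique nonzero $j$ with $t-d<j\le t$. We call $j$ its \emph{type}. Let $x_1<\dots<x_k$ be the elements of type $1$.

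\emph{Step 2: at most $d-t-1$ elements have negative type.} Otherwise take a minimal set of them with $\sum|j|\ge d-t$. It has at most $d-t$ elements, and $\sum|j|<2(d-t)$. Adding $\sum|j|-(d-t)$ elements of type $1$ produces a critical set of size less than $2(d-t)<h$.

\emph{Step 3: no element has type $j\ge2$.} Each such type has fewer than $d$ elements. Indeed, $\floor{t/j}$ elements of type $j$ and $t-j\floor{t/j}$ of type $1$ would form a critical set of size at most $(t+1)/2<h$. Hence $|A'|\le k+d^2$.

Suppose that some element has type $j\ge2$. Together with $x_1,\dots,x_{t-j}$ it forms a critical set, so $M+(t-2)x_t\ge n-M/50$. Since $t<d\le1.2h$, we get
\[
x_t-\frac nt\ge\frac{2n-1.02\,tM}{t(t-2)}\ge\frac M{2d}.
\]
But $x_t\le M-(k-t)d$, so $k-t\le N(d,\rho)+d-M/(2d^2)$. This gives $|A'|<N(d,\rho)$, contrary to \eqref{eq:big}.

\emph{Step 4 (counting).} The set $\{x_1,\dots,x_t\}$ is critical, and its sum is at most $tx_t-d\binom t2$. As $t>2$, it follows from \eqref{eq:crit} that $t(x_t+Hd)-d\binom t2>n$. So every $x_i$ with $i\ge t+H$ is counted by $N(d,\rho)$, and $k\le N(d,\rho)+t+H-1$. By Steps 2 and 3,
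\[
|A'|\le k+d-t-1\le N(d,\rho)+H+d-2,
\]
contrary to \eqref{eq:big}.
\end{proof}

\begin{proposition}\label{prop:int}
Suppose that $A\subseteq[1,M]$ avoids $n$, and that its core $G$ satisfies $|G|\ge M/(h+4)$ and $G\subseteq[(1-5/h)M,M]$. Then there are $e\le5$, a multiple $k$ of $e$ with $h\le k\le h+O(1)$, a unit $\rho$ modulo $e$ and $s\le\sqrt M$ such that
\[
|A|\le s+\#\{x\in P(e,k,s):x\equiv\rho\ (\mathrm{mod}\ e)\}.
\]
\end{proposition}

\begin{proof}
Put $w=M/h^2$, so that $|G|\ge u-O(w)$. Let $m=\min G$, $L=\max G$, $e=\gcd(G-m)$ and $\ell=(L-m)/e$. Since $L-m\le5u$, we have $e\le5$. In particular $e\mid n$.

\emph{Step 1 (the core is almost a progression).} Theorem~\ref{thm:lev} applies to $(G-m)/e$ with $j\le5$. So for $r\ge10$, the set $rG$ contains every integer congruent to $rm$ modulo $e$ in $[rm+25u,rL-25u]$. Let $e'=e/\gcd(e,m)$. Since $n\notin\gen G$, no multiple $r$ of $e'$ satisfies $m+25w\le n/r\le L-25w$.

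Let $k$ be the largest multiple of $e'$ with $n/k>(m+L)/2$. Then $k=h+O(1)$, $L\le n/k+25w$ and $m\ge n/(k+e')-25w$. Hence $L-m\le e'u+O(w)$. On the other hand, $L-m\ge e(|G|-1)\ge eu-O(w)$. It follows that $e'=e$, so $m$ is a unit modulo $e$, and that
\[
m=\frac n{k+e}+O(w),\qquad L=\frac nk+O(w),\qquad\ell=u+O(w).
\]
As $L\le M$, we have $k\ge h$. The set $Y=A\cap\{m,m+e,\dots,L\}$ contains $G$, so it omits only $O(w)$ terms of this progression.

\emph{Step 2 (the other elements).} Apply Lemma~\ref{lem:bulk} to $(Y-m)/e$. There is an absolute constant $K$ such that, for $k\le r<k+e$,
\begin{equation}\label{eq:cover}
r^\wedge Y\supseteq\Bigl\{y\equiv rm\ (\mathrm{mod}\ e):\ \frac{rn}{k+e}+Ku\le y\le\frac{rn}k-Ku\Bigr\}.
\end{equation}
Given $z\in A\setminus Y$, choose $r$ in this range with $rm+z\equiv0\pmod e$. Since $n-z\notin r^\wedge Y$, either
\[
z<Ku-\frac{(r-k)n}k\qquad\text{or}\qquad z>\frac{(k+e-r)n}{k+e}-Ku.
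\]
In the first case $r=k$, so $e\mid z$ and $z<Ku$. In the second case $z\le M$ forces $r=k+e-1$, so $z\equiv m\pmod e$ and $z\ge M-O(u)$. Thus $A=Z\cup X$, where $Z$ consists of multiples of $e$ below $Ku$, and $X\supseteq Y$ lies in $[M-O(u),M]$ and in the class of $m$.

By \eqref{eq:cover} with $r=k$, no subset of $Z$ has its sum in $[Ku,2Ku]$. Hence $\sigma(Z)<Ku$. With $s=|Z|$, we have $\sigma(Z)\ge es(s+1)/2$, and so $s\le\sqrt M$.

\emph{Step 3 (counting).} Split $X$ into $X_1=\{x\in X:x\le m+e\floor{\ell/2}\}$ and $X_2=X\setminus X_1$.

Apply Lemma~\ref{lem:end} to $(X-m)/e$, with $r=k+e$, $y=\floor{\ell/2}$ and $z=(n-rm)/e=O(u)$. It shows that $|X_1|$ is at most the number of $x\le m+e\floor{\ell/2}$ in the class of $m$ that satisfy the left inequality of \eqref{eq:P}.

Next apply it to $(L-X)/e$, with $r=k$, $y=\ell-\floor{\ell/2}-1$ and $z=(kL-n+\sigma(Z))/e=O(u)$. This is legitimate because $n-\sigma(Z)\notin k^\wedge X$. It shows that $|X_2|$ is at most the number of $x>m+e\floor{\ell/2}$ in the class of $m$ with
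\[
x<\frac{n-\sigma(Z)}k+\frac{e(k-1)}2.
\]
These $x$ satisfy the right inequality of \eqref{eq:P}. The bound on $|X_2|$ remains valid if we also require $x\le M$, since $X\subseteq[1,M]$. Adding the bounds for $Z$, $X_1$ and $X_2$ completes the proof.
\end{proof}

\subsection{Constructions}

\begin{proposition}\label{prop:con}
\leavevmode
\begin{enumerate}
\item[(a)] If $n\ge M$, $d\nmid n$, $d\le6\lambda$ and $\gcd(\rho,d)=1$, then $F(M,n)\ge R(d,\rho)$.
\item[(b)] Under the hypotheses of Theorem~\ref{thm:B}, if $e\in\{1,2\}$, $k\in\{h,h+1\}$ and $e\mid k$, then $F(M,n)\ge J(e,k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Inside $[1,M]$ take all multiples of $d$, the $N(d,\rho)+t-1$ largest elements of the class $\rho$, and any $d-t-1$ elements of the class $-\rho$. Suppose that a subset sum congruent to $n$ uses $a$ elements of the class $\rho$ and $b$ of the class $-\rho$. Then $a-b\equiv t\pmod d$ and $a-b>t-d$, so $a\ge t$. This is impossible if $N(d,\rho)=0$. Otherwise, by the definition of $N(d,\rho)$, the $t$ smallest chosen elements of the class $\rho$ already have sum greater than $n$.

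(b) Take $\{e,2e,\dots,se\}$ together with the set $X$ of all $x\in P(e,k,s)$ with $x\equiv1\pmod e$. Since $e\mid n$ and $e\mid k$, a representation of $n$ uses either at most $k$ or at least $k+e$ elements of $X$. By \eqref{eq:P}, the sum is less than $n$ in the first case and greater than $n$ in the second.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:B} and Corollary~\ref{cor:snd}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The lower bound is Proposition~\ref{prop:con}. Let $A$ be extremal, and put $\alpha=\max\{\alpha_h,\alpha_{h+1}\}$ in the notation of \eqref{eq:alpha}. Taking $s=0$ in $J(1,h)$ and $J(1,h+1)$ gives $|A|\ge\alpha-1$. Since $\alpha_h+(h+2)\alpha_{h+1}=M$, we have $\alpha\ge M/(h+3)$. By Lemma~\ref{lem:core}, the core of $A$ satisfies the hypotheses of Theorem~\ref{thm:inv}.

In case (i), Proposition~\ref{prop:res} finishes the proof. In case (ii), Proposition~\ref{prop:int} gives $e$ and $k$ with
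\[
|A|\le\frac1e\Bigl(\min\Bigl\{M,\frac nk\Bigr\}-\frac n{k+e}\Bigr)+O(\sqrt M)=\frac{\alpha_k+\dots+\alpha_{k+e-1}}e+O(\sqrt M).
\]
For $i\ge h+2$ we have $\alpha_i\le\alpha-M/h^2$. Since $|A|\ge\alpha-1$, it follows that $k+e-1\le h+1$. So $(e,k)$ is $(1,h)$ or $(1,h+1)$, or it is $(2,h)$ with $h$ even. In each case Proposition~\ref{prop:int} says that $|A|\le J(e,k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:snd}]
Heath-Brown~\cite{HB} proved that the gaps $p_{i+1}-p_i\ge\sqrt{p_i}$ between consecutive primes, with $p_i\le x$, have total length $O_\eps(x^{3/5+\eps})$. Hence there are arbitrarily large primes $p$ for which $(p^2,p^2+p]$ contains a prime. Fix a large one, let $q=p^2$, and let $q'=q+j$ be prime with $1\le j\le p$. Choose $c=1/\theta$ with
\[
q-2+\frac1q<\theta<q-1-\frac{j(j-1)}q=\frac{(q-j)(q'-1)}q.
\]
Let $n$ be large with $\snd(n)=q$, and let $M=\floor{cn}$, so that $h=q-2$.

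If $q'\nmid n$, choose $\rho$ with $t=q'-1$. Then
\[
\frac{f_c(n)}n\ge\frac{R(q',\rho)}n\longrightarrow\frac1{q'}\Bigl(2c-\frac1{q'-1}\Bigr)>\frac cq.
\]
Suppose instead that $q$ is the only non-divisor of $n$ up to $2h$. For $d=q$ we always have $p\mid t$, so $t<\theta$ and $N(q,\rho)=0$. Also $\alpha_h$ and $\alpha_{h+1}$ are at most $M/q$. Theorem~\ref{thm:B} now gives $f_c(n)/n\to c/q$. There are infinitely many $n$ of each kind.
\end{proof}

\subsection{Remarks}

\begin{remark}[The odd family is needed]\label{rem:odd}
Fix a large even $h$, and let $n$ be divisible by every integer up to $2h$. Put $\Delta=n-hM$. Near the point where $\alpha_h=\alpha_{h+1}$ we have $\Delta\sim2M/(h+3)$. There, up to $O(h)$,
\[
J(1,h)=\alpha_h+\sqrt{2\Delta},\qquad J(1,h+1)=\alpha_{h+1},\qquad J(2,h)=\frac{\alpha_h+\alpha_{h+1}}2+\sqrt\Delta.
\]
Choose $M$ so that the first two agree up to $O(h)$. Then $J(2,h)$ exceeds both by $(1-2^{-1/2})\sqrt\Delta+O(h)$.
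\end{remark}

\begin{remark}[A bound for all ratios]\label{rem:theta}
Let $M\le n\le\lambda^{10}M$. The greatest common divisor of a core either divides $n$ or is at least $q$. So Lemma~\ref{lem:core} and Corollary~\ref{cor:dix} give
\[
F(M,n)\le\frac M{\min\{q,h+1\}}+3\delta M.
\]
For $c=1/h$ this is matched by the multiples of $q$ or by the interval $(n/(h+1),n/h)$, so $f_{1/h}(n)\sim n/(h\min\{q,h+1\})$ for every fixed $h\ge2$. The bound also shows that density above $1/q$ forces $n\in\Sigma(A)$ as soon as $n\ge(q-1)M$. For odd primes $q$ the constant $q-1$ cannot be lowered, by Proposition~\ref{prop:con}(a) with $t=q-1$. Thus the threshold in~\cite[Problem~9.2]{Ma} is linear in $q$.
\end{remark}

\section{Almost periodicity: proof of Theorem~\ref{thm:C}}\label{sec:C}

We first reduce to $c\le1/2$. The maximality argument below is standard for numerical semigroups~\cite{FGH}.

\begin{lemma}\label{lem:dual}
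Uniformly for $n/2\le M\le n$, we have $F(M,n)=M-n/2+F(n-M,n)+o(n)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For the upper bound, pair $x$ with $n-x$ in $(n-M,M)$. For the lower bound, take an extremal subset of $[1,n-M]$, and let $G$ be its core as a subset of $[1,n]$. Let $S\supseteq G$ be a monoid that is maximal subject to $n\notin S$. If $x>n/2$ and $n-x\notin S$, then $S+\gen x$ omits $n$, so $x\in S$. Hence $S$ meets every pair $\{x,n-x\}$ with $x\neq n/2$ in $(n-M,M)$. So $|S\cap[1,M]|\ge|G|+M-n/2-2$.
\end{proof}

We use three known results. Call $\theta\in\T^D$ \emph{$(E,n)$-irrational} if $\|a\cdot\theta\|_{\T}\ge E/n$ for every nonzero $a\in\Z^D$ with $\|a\|_1\le E$.

\begin{itemize}
\item \emph{Regularity} (\cite{GT}; see~\cite[Theorem~7]{Eb}). For $\xi>0$ and an increasing function $\mathcal F$ there is $B_0$ with the following property. Every $f:[1,n]\to[0,1]$ equals $f_{\rm str}+f_{\rm sml}+f_{\rm unf}$, where for some $B\le B_0$,
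\[
f_{\rm str}(x)=\Psi(x/n,\ x\bmod r,\ \theta x),\qquad\Psi:[0,1]\times\Z/r\Z\times\T^D\to[0,1].
\]
Here $r$, $D$ and the Lipschitz norm of $\Psi$ are at most $B$, and $\theta$ is $(\mathcal F(B),n)$-irrational. Moreover $\|f_{\rm sml}\|_2\le\xi$, $\|f_{\rm unf}\|_{U^2}\le1/\mathcal F(B)$, and $f_{\rm str}+f_{\rm sml}$ takes values in $[0,1]$.
\item \emph{Equidistribution} \cite[Lemma~9]{Eb}. If $\theta$ is $(E,n)$-irrational, then the average of a Lipschitz function over the points $(x/n,x\bmod r,\theta x)$, $x\in[1,n]$, differs from its integral by an amount that tends to $0$ as $E,n\to\infty$. This is uniform for bounded $r$, $D$ and Lipschitz norm.
\item \emph{Removal} \cite{Gr}. For $k\ge3$ and $\gamma>0$ there is $\eta>0$ such that, if $x_1+\dots+x_k=n$ has at most $\eta n^{k-1}$ solutions in a subset of $[1,n]$, then all of them can be destroyed by deleting at most $\gamma n$ elements.
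\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $c\ge1$ we have $f_c(n)=\floor{cn}-\ceil{n/2}$ by~\cite[Theorem~1.1]{Ma}. For $c\le\eps$ the claim is trivial. By Lemma~\ref{lem:dual} and symmetry, and after rescaling $\eps$, it suffices to prove that $f_c(n')/n'\ge f_c(n)/n-4\eps$ for $\eps<c\le1/2$.

Put $K=\ceil{1/\eps}$. Choose $\eta$ from the removal lemma for $\gamma=\eps/K$ and all $3\le k\le K$. Let $\xi>0$ be small in terms of $\eps$ and $\eta$. Let $\mathcal F$ grow sufficiently fast in terms of $\xi$ and $K$. Put $Q=\ceil{B_0}!$, and let $n_0$ be large in terms of all these choices.

\emph{Step 1 (a model for $n$).} Let $A\subseteq[1,\floor{cn}]$ be extremal, and apply regularity to $1_A$. For a function $g$ on $[1,n]$ put
\[
\Lambda_k^{(n)}(g)=n^{1-k}\sum_{\substack{x_1+\dots+x_k=n\\ \eps n<x_i<cn}}g(x_1)\cdots g(x_k).
\]
Every solution in $A$ has a repeated entry, so $\Lambda^{(n)}_k(1_A)=O_K(1/n)$. For $3\le k\le K$, removing $f_{\rm unf}$ changes $\Lambda_k^{(n)}$ by at most $\xi$. Indeed, $f_{\rm unf}$ has small exponential sums over intervals, and Parseval's identity controls two of the other factors. Removing $f_{\rm sml}$ changes it by at most $K\xi$. Hence $\Lambda_k^{(n)}(f_{\rm str})=O(K\xi)$.

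Approximate the interval cut-offs by Lipschitz functions, and apply equidistribution to $x_1,\dots,x_{k-1}$ in turn. We find that, up to $\xi$, the number $\Lambda_k^{(n)}(f_{\rm str})$ equals
\[
I_k=\int\Psi(\omega_1)\cdots\Psi(\omega_k)\,d\omega_1\cdots d\omega_{k-1}.
\]
The integral is over $\omega_i\in\Omega=(\eps,c)\times\Z/r\Z\times\T^D$ with $\omega_1+\dots+\omega_k=(1,\ n\bmod r,\ \theta n)$, with respect to Lebesgue measure times the Haar probability measures. So $I_k=O(K\xi)$. In the same way, $\int_\Omega\Psi\ge|A|/n-\eps-O(\xi)$.

\emph{Step 2 (realizing the model for $n'$).} Since $r\mid Q$, we have $\gcd(n,r)=\gcd(n',r)$. So $vn'\equiv n\pmod r$ for some unit $v$. Let $y\in[0,1)^D$ represent $\theta n$, put $E=3\ceil{\mathcal F(B)}$, and define
\[
\theta'=\frac{y+(E,E^2,\dots,E^D)}{n'}.
\]
Then $\theta'n'=\theta n$ in $\T^D$, and $\theta'$ is $(\mathcal F(B),n')$-irrational because $n'\ge n_0$. Put $g(x)=\Psi(x/n',\ vx\bmod r,\ \theta'x)$. Integers with sum $n'$ are mapped to points with sum $(1,\ n\bmod r,\ \theta n)$. So equidistribution gives
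\[
\Lambda^{(n')}_k(g)=I_k+O(\xi)=O(K\xi),\qquad\frac1{n'}\sum_{\eps n'<x<cn'}g(x)\ge\frac{|A|}n-\eps-O(\xi).
\]

\emph{Step 3 (removal).} Let $A'=\{x:\eps n'<x<cn',\ g(x)\ge\eps\}$. Then $|A'|/n'\ge|A|/n-2\eps-O(\xi)$. For $3\le k\le K$, the equation $x_1+\dots+x_k=n'$ has $O(\eps^{-K}K\xi)\,n'^{\,k-1}\le\eta n'^{\,k-1}$ solutions in $A'$. For other $k$ it has none, because $A'\subseteq(\eps n',n'/2)$. Deleting at most $\eps n'$ elements leaves a set that avoids $n'$ and has at least $(|A|/n-4\eps)n'$ elements.
\end{proof}

\section{Open problems}\label{sec:open}

The constant $C$ in Theorem~\ref{thm:B} must exceed $7/2$. To see this, and to describe what we expect for smaller ratios, fix $c\le1/2$ and put $\psi(k)=\int_0^c\floor{kx}\,dx$. The set
\[
\bigcup_{i\ge1}\Bigl(\frac{in}{k+1},\frac{in}k\Bigr)
\]
is closed under addition and omits $n$; compare~\cite[Example~3]{Le09}. It has $(\psi(k+1)-\psi(k)+o(1))n$ elements up to $cn$. For $c=2/7$ and $k=7$ this is about $3n/56$. When $60\mid n$, the formula of Theorem~\ref{thm:B} would give only about $n/20$.

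The residue construction extends as well. Let $d\nmid n$ and $r=\gcd(d,n)$, and choose a unit $\rho$ with $(d-r)\rho\equiv n\pmod d$. Take the multiples of $d$, and for each $i\ge1$ take the $x\equiv i\rho$ above $in/(d-r)$ and the $x\equiv-i\rho$ above $in/r$. Any sum of these that is congruent to $n$ exceeds $n$.

\begin{conjecture}
For $0<c\le1/2$ these two families are asymptotically optimal:
\[
\frac{f_c(n)}n=\max\Bigl\{\sup_{k\ge1}\bigl(\psi(k+1)-\psi(k)\bigr),\ \sup_{d\nmid n}\frac{c+\psi(r)+\psi(d-r)}d\Bigr\}+o(1),\qquad r=\gcd(d,n).
\]
\end{conjecture}

By Lemma~\ref{lem:dual}, this would identify the function $\Phi$ for all $c$.

\begin{problem}
Find the least admissible $C$ in Theorem~\ref{thm:B}. Is it $4$ or less?
\end{problem}

\begin{problem}
Determine $F(M,n)$ exactly when $n-M$ is a small fraction of $n$. Lemma~\ref{lem:dual} and Theorems~\ref{thm:A} and~\ref{thm:B} give only the leading term.
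\end{problem}

\begin{thebibliography}{99}
\bibitem{Al} N. Alon, \emph{Subset sums}, J. Number Theory \textbf{27} (1987), 196--205.
\bibitem{AF} N. Alon and G. Freiman, \emph{On sums of subsets of a set of integers}, Combinatorica \textbf{8} (1988), 297--306.
\bibitem{Bl} T. F. Bloom, \emph{Erd\H{o}s Problem \#361}, \url{https://www.erdosproblems.com/361}.
\bibitem{CFP} D. Conlon, J. Fox and H. T. Pham, \emph{Subset sums, completeness and colorings}, arXiv:2104.14766.
\bibitem{Cr} E. Croot, \emph{The minimal number of three-term arithmetic progressions modulo a prime converges to a limit}, Canad. Math. Bull. \textbf{51} (2008), 47--56.
\bibitem{Di} J. Dixmier, \emph{Proof of a conjecture by Erd\H{o}s and Graham concerning the problem of Frobenius}, J. Number Theory \textbf{34} (1990), 198--209.
\bibitem{Eb} S. Eberhard, \emph{The abelian arithmetic regularity lemma}, arXiv:1606.09303.
\bibitem{EGM} S. Eberhard, B. Green and F. Manners, \emph{Sets of integers with no large sum-free subset}, Ann. of Math. \textbf{180} (2014), 621--652.
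\bibitem{EG} P. Erd\H{o}s and R. L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monogr. Enseign. Math. 28, Geneva, 1980.
\bibitem{FGH} R. Fr\"oberg, C. Gottlieb and R. H\"aggkvist, \emph{On numerical semigroups}, Semigroup Forum \textbf{35} (1987), 63--83.
\bibitem{Gr} B. Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005), 340--376.
\bibitem{GT} B. Green and T. Tao, \emph{An arithmetic regularity lemma, an associated counting lemma, and applications}, in: An irregular mind, Bolyai Soc. Math. Stud. 21 (2010), 261--334.
\bibitem{HB} D. R. Heath-Brown, \emph{The differences between consecutive primes, V}, Int. Math. Res. Not. IMRN (2021), 17514--17562.
\bibitem{KM} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, Proc. FOCS 2023, 933--973.
\bibitem{Kn} M. Kneser, \emph{Absch\"atzung der asymptotischen Dichte von Summenmengen}, Math. Z. \textbf{58} (1953), 459--484.
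\bibitem{Le97} V. F. Lev, \emph{Optimal representations by sumsets and subset sums}, J. Number Theory \textbf{62} (1997), 127--143.
\bibitem{Le09} V. F. Lev, \emph{The continuous postage stamp problem}, arXiv:0911.5289.
\bibitem{Li} E. Lipkin, \emph{On representation of $r$-th powers by subset sums}, Acta Arith. \textbf{52} (1989), 353--365.
\bibitem{Ma} M. Matijasevick, \emph{Forbidden subset sums in a linear range: an inverse theorem and the Erd\H{o}s--Graham irregularity problem}, arXiv:2611.17205.
\bibitem{SC} S. Savchev and F. Chen, \emph{Long zero-free sequences in finite cyclic groups}, Discrete Math. \textbf{307} (2007), 2671--2679.
\bibitem{TVW} L. Tran, V. Vu and P. M. Wood, \emph{On a conjecture of Alon}, J. Number Theory \textbf{129} (2009), 2801--2807.
\bibitem{Yu} P. Yuan, \emph{On the index of minimal zero-sum sequences over finite cyclic groups}, J. Combin. Theory Ser. A \textbf{114} (2007), 1545--1551.
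\end{thebibliography}

\end{document}
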